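# The special (−)-graphs of saturated fat Hoffman graphs with smallest eigenvalue at least −3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jang, Koolen, Munemasa and Taniguchi showed that the special (−)-graph of an indecomposable (−3)-saturated fat Hoffman graph is Aₙ, Dₙ, Ãₙ or D̃ₙ, provided its reduced lattice embeds in a standard lattice. We remove this hypothesis and determine exactly which graphs occur. They are the connected Dynkin and extended Dynkin diagrams and 1945 explicitly described disconnected forests. It follows that the non-integral case has at most 57 slim vertices, with a unique extremal Hoffman graph. No computer is used.

## 1. Results

We use the terminology of [1]. Let H be a fat Hoffman graph with slim adjacency matrix A and slim–fat incidence matrix N. Its smallest eigenvalue is at least −3 exactly when G = A − NNᵀ + 3I is positive semidefinite. Then G is the Gram matrix of vectors ψ(x), which generate the *reduced lattice* Λ.

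The graph S⁻(H) joins two slim vertices when their entry in G is negative. H is *indecomposable* if G is irreducible. It is *saturated* if G is positive semidefinite and no fat vertex can be added while keeping it so. We call an indecomposable H *exceptional* if Λ embeds in no ℤⁿ.

**Previous work.** Woo and Neumaier [2] asked for a classification of these Hoffman graphs. Jang, Koolen, Munemasa and Taniguchi proved two results that we use.

- [1, Theorem 3.7] If H is exceptional, then every slim vertex has exactly one fat neighbour, and Λ is E₆, E₇ or E₈.
- [1, main theorem of §4] If H is indecomposable, saturated and not exceptional, then S⁻(H) is Aₙ, Dₙ, Ãₙ or D̃ₙ.

They gave an exceptional example with 57 slim vertices and left the exceptional special graphs undetermined. Koolen, Li and Yang [3] continued the integral case, for which no novelty is claimed here. Greaves et al. [4] classified the special graphs when the smallest eigenvalue is strictly greater than −3; an exceptional H then has at most eight slim vertices. The case of edgeless S⁻(H) corresponds to abelian sets of roots, studied by Malcev [5] and classified by Lawther [6]; see also [7]. The results of [8, 9] describe the lattices of graphs of large minimum degree, rather than the exceptional special graphs.

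We settle the exceptional case. Write + for disjoint union. Call a component *large* if it has at least three vertices, and *small* otherwise.

**Theorem 1.** A nonempty graph F is S⁻(H) for some indecomposable saturated fat Hoffman graph H if and only if one of the following holds.

1. F is one of Aₙ, Dₙ, E₆, E₇, E₈, Ãₙ (n ≥ 2), D̃ₙ, Ẽ₆, Ẽ₇, Ẽ₈.
2. F is disconnected, has at least six vertices, and equals σ + aA₂ + bA₁, where (σ, a) appears in Table 1 and a + b ≤ M. Moreover, F is none of the twelve graphs

   2A₃, A₆+A₃, D₄+A₂, D₄+5A₂, D₄+6A₂, D₅+4A₂, D₄+A₃, D₄+2A₃, D₄+A₄, 2D₄, D₅+D₄, D₆+A₃.

**Table 1.** A list gives M for a = 0, 1, 2, … in turn. Values of a that are not shown do not occur. For σ = ∅:

| a | 0 | 1 | 2–3 | 4–6 | 7–10 | 11–16 | 17–28 |
|---|---|---|---|---|---|---|---|
| M | 36 | 34 | 33 | 32 | 31 | 30 | 29 |

For σ ≠ ∅:

| σ | M | σ | M |
|---|---|---|---|
| A₃ | 27 (a ≤ 16) | 4A₃ | 8 |
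| A₄ | 21 (a ≤ 10) | A₄+A₃ | 17 (a ≤ 4) |
| A₅ | 15 (a ≤ 6) | A₄+2A₃ | 11, 11, 11 |
| A₆ | 10 (a ≤ 3) | 2A₄ | 12, 12, 9 |
| A₇ | 6, 6 | A₅+A₃ | 12, 11, 11 |
| A₈ | 3 | A₅+A₄ | 7 |
| D₄ | 25, 20, 18, 17, 16, 16, 16 | A₆+A₃ | 6, 6 |
| D₅ | 15, 12, 11, 11, 10 | D₄+A₃ | 14, 12, 12 |
| D₆ | 9, 7, 6 | D₄+2A₃ | 7 |
| D₇ | 5 | D₄+A₄ | 8, 8 |
| D₈ | 2 | 2D₄ | 8 |
| E₆ | 7, 6, 6 | D₅+A₃ | 8, 7 |
| E₇ | 3, 3 | D₅+A₄ | 4 |
| E₈ | 1 | D₅+D₄ | 4 |
| 2A₃ | 24 (a = 0), 23 (1 ≤ a ≤ 8) | D₆+A₃ | 4 |
| 3A₃ | 20, 17, 17, 17, 17 | E₆+A₃ | 3 |

Counting from the table, case 2 consists of 1945 graphs.

**Theorem 2.** An exceptional fat Hoffman graph has at most 57 slim vertices, and the example in [1, §3] is the only one with 57. If it has more than 46, then all the ψ(x) lie in {β : (β,θ) ≥ 1} for a single root θ of E₈. The number 46 cannot be lowered.

We classify the graphs S⁻(H). We do not list all the Hoffman graphs H up to isomorphism.

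## 2. Reduction to roots

Let Φ be the root system E₈. For X ⊂ Φ without opposite roots, let F(X) join the roots with inner product −1. Call X *admissible* if no two roots in the same component of F(X) have inner product 1. Call X *exceptional* if it generates E₆, E₇ or E₈. Equivalently, X is connected under non-orthogonality and its lattice contains E₆.

**Lemma 3.** The graphs S⁻(H) with H exceptional are exactly the graphs F(X) with X admissible and exceptional. Every exceptional H is saturated.

*Proof.* In an exceptional H, two slim vertices with the same fat neighbour have inner product 0 or −1. Other pairs have inner product 0 or 1. So the image of ψ is admissible. Conversely, given X, give each component one fat vertex. Join two roots if they are orthogonal and in the same component, or have inner product 1. This produces H.

Adding a fat vertex with neighbourhood S ≠ ∅ replaces G by G − 1_S 1_Sᵀ. If this matrix is positive semidefinite, there is w in the span of Λ with (w,w) ≤ 1 and (w,ψ(x)) = 1_S(x) for all x. But E₆\*, E₇\*, E₈\* have minimal norms 4/3, 3/2, 2. ∎

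Each component of an admissible set is a Dynkin or extended Dynkin diagram, since its Cartan matrix is positive semidefinite. An extended component satisfies a linear relation with positive coefficients, so it is orthogonal to all other components. Together with [1], this shows that a connected S⁻(H) is as in case 1, and that a disconnected one has only Dynkin components.

All graphs in case 1 occur. Take the complement of F as slim graph and join one fat vertex to all its vertices. For Aₙ, add a private fat neighbour at each end (two at the single vertex if n = 1). For Dₙ, add one at the end of a longest arm. Unless F = Eₙ, the matrix G has a positive null vector, so it is positive semidefinite and H is saturated. For Eₙ use Lemma 3.

From now on X is admissible, all its components are Dynkin diagrams, and

F(X) = σ + aA₂ + bA₁,  m = a + b,

where σ consists of the large components.

A set of roots is *abelian* if all its inner products are nonnegative. By Malcev [5], the largest abelian sets have sizes ⌊(n+1)²/4⌋ in Aₙ, n(n−1)/2 in Dₙ (n ≥ 4), and 16, 27, 36 in E₆, E₇, E₈. In particular, an abelian set of rank at most 4 has at most 6 roots, and an abelian subset of Φ with at least 29 roots generates E₈.

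## 3. Counting around a component

Fix a component C with |C| ≥ 2, and let θ be its highest root. The coefficients of θ are the *marks*. Put

Z = Φ ∩ C^⊥,  U = {u ∈ Φ : (u,θ) = 1 and (u,c) ≥ 0 for all c ∈ C}.

Then X∖C ⊂ {θ} ∪ U ∪ Z, and θ is isolated if it belongs to X. Each u ∈ U is non-orthogonal to exactly one vertex of C, which has mark 1. We say that u *meets* that vertex.

Two roots of U have negative inner product exactly when their sum is θ. We call them a *pair*. The paired roots are precisely those meeting an end of C, when C is a path. A *slot* is a pair or an unpaired root of U.

Let D ≠ C, {θ} be another component, with highest root θ_D. According as (θ_D,θ) is 0, 1 or 2, one of the following holds.

- D ⊂ Z.
- D is *attached*: one vertex of mark 1 lies in U, and the rest lie in Z.
- D is *parallel* to C: θ_D = θ.

In the parallel case, a vertex of either component that is orthogonal to θ is orthogonal to the other component. So each component has a vertex of mark 1 not orthogonal to θ, and both are paths. The ends of D are paired roots, and its interior lies in Z. Every root of Z that is nonnegative on D is orthogonal to D.

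**Coordinates.** In type Aₙ₋₁, let εᵢ be the projection of eᵢ to the sum-zero hyperplane, and put ε_S = Σ_{i∈S} εᵢ. Write i→j for the root εᵢ − εⱼ, and call it an *arc*. A string of signs denotes a *spinor* ½(±1,…,±1). The letters ρ, ρ′ denote roots of factors A₁.

Each connected Dynkin diagram in Φ is unique up to the Weyl group, except A₇, which has two classes [10]. The standard branchings of E₈ give the following table. Roots of U are named by their *weights*, that is, their projections to the span of Z.

| C | Z | pairs | unpaired roots of U |
|---|---|---|---|
| A₂ | E₆ | ±w, for the 27 weights w of §4 | none |
| A₃ | D₅ | 16 pairs of opposite spinors | ±eᵢ (10) |
| A₄ | A₄ | ±ε_{ij} (10) | ±εᵢ (10) |
| A₅ | A₂+A₁ | ±(εᵢ ± ρ/2) (6) | ±εᵢ, ±ρ/2 (8) |
| A₆ | A₁ | two of weights ±ρ/2, one of weight 0 | ρ/2, −ρ/2, 0, each twice |
| A₇ | ∅ | one | four |
| A₇ | A₁ | none | ρ/2 and −ρ/2 twice, 0 once |
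| A₈ | ∅ | none | two |
| D₄ | D₄ | none | ±eᵢ and all spinors (24) |
| D₅ | A₃ | none | ε_S, S nonempty and proper (14) |
| D₆ | 2A₁ | none | ±ρ/2, ±ρ′/2, (±ρ±ρ′)/2 (8) |
| D₇, D₈ | ∅ | none | four, respectively one |
| E₆ | A₂ | none | ±εᵢ (6) |
| E₇ | A₁ | none | ±ρ/2 |
| E₈ | ∅ | none | none |

We freely use the symmetries of these data: the Weyl group of Z, the map −1, and triality when Z = D₄.

For Y ⊂ U ∪ Z, call a root *compatible* if it lies outside Y and is nonnegative on Y. Define:

- f(Y), the number of slots containing a compatible root;
- p(Y), the number of pairs with both roots compatible;
- R(Y), the set of compatible roots of Z.

A slot counts towards f(Y) exactly when it misses Y and contains a root nonnegative on Y ∩ Z. Otherwise we say it is *lost*. A pair counted by p(Y) is orthogonal to Y ∩ Z. All values of f, p and R below are read from the table by these rules.

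Let L be the union of the large components other than C. Form T by choosing one root of Z from each small component that intersects Z. Then T is an abelian subset of R(L). The remaining small components, other than C and {θ}, lie in distinct slots. Hence, for large C,

**m ≤ 1 + |T| + f(L∪T),  a ≤ |T| + p(L∪T).**  (1)

For C = A₂, add 1 to both right-hand sides.

We also need the following observation.

**(O)** If D is attached by u ∈ U, then the sum of any path component of D ∩ Z has inner product −1 with u. That sum therefore does not lie in R(D), and is not a sum of roots of R(D).

In particular, suppose that D is large and not parallel, and that D ∩ Z lies in a subsystem A₃. Then R(D) contains at most one root of that subsystem. Indeed:

- for 1→3, 2→4, both 1→4 and 2→3 are negative on u;
- for 1→2→3, at most one of 1→4 and 4→3 remains;
- for 1→2→3→4, only 1→4 can remain, and only if D ⊂ Z.

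## 4. An inequality in E₆

Use indices from a six-element set. The roots of E₆ are the arcs, ±ρ, and ±ρ/2 + ε_S with |S| = 3. Its 27 minuscule weights are ±ρ/2 + εₓ and −ε_{xy}. They take the values 0, ±1 on roots.

Let T be an abelian set in E₆. Let K consist of the roots of T that have inner product 1 with all other roots of T, and put W = T∖K. Call a weight *mixed* if it takes both values 1 and −1 on T. Let μ be the number of mixed weights.

**Lemma 4.** Every mixed weight is orthogonal to K, and μ ≥ |W|.

*Proof.* If (w,r) = 1 and (w,r′) = −1, then r − r′ is not a root, so r ⊥ r′. This proves the first claim. It also shows that each mixed w determines a complete bipartite subgraph of the orthogonality graph on W. Let n(w) be its number of edges.

Any edge rr′ is conjugate to r = ρ, r′ = x→y. It belongs to exactly two of these subgraphs, those of w = ρ/2 + ε_y and w′ = −ρ/2 + εₓ.

*Case 1: T has no three mutually orthogonal roots.* The two sides containing r′ consist of arcs into y and of arcs out of x. If both sides had a second arc, those two arcs and ρ would be mutually orthogonal. So these sides have sizes 1 and Q, where Q ≤ deg r. Likewise the sides containing r have sizes 1 and P, where P ≤ deg r′. Thus n(w), n(w′) are P, Q or PQ, 1 in some order. In either case

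1/n(w) + 1/n(w′) ≥ 1/P + 1/Q ≥ 1/deg r + 1/deg r′.

Summing over all edges gives μ ≥ |W|.

*Case 2: T has three mutually orthogonal roots.* We may take them to be i→i′ for i = 1, 2, 3. Every root of T is then one of

i→j′,  ±ρ,  h_δ = δρ/2 + ε_{123},  g_δ(i,j) = δρ/2 + ε_{ii′k},

where δ = ±1, and {i,j,k} = {1,2,3} in the last expression. The six weights −ε_{ij′} with i ≠ j are mixed. Also, g_δ(i,j) and j→i′ cannot both lie in T.

If δρ ∈ T, then |T| ≤ 3 + 1 + 1 + 6 = 11. The six weights δρ/2 + ε_{i′} and −δρ/2 + εⱼ are also mixed, so μ ≥ 12.

Suppose now that ±ρ ∉ T. The weight −ε_{ii′} is mixed unless i→(i+1)′ or (i+1)→i′ is absent from T, with indices modulo 3. So the roots i→j′ in T are no more numerous than the mixed weights −ε_{ij′}.

Each g_δ(i,j) ∈ T makes δρ/2 + ε_{i′} and −δρ/2 + εⱼ mixed. For fixed δ, the six roots g_δ thus form the edges of a hexagon on six weights, and the two hexagons are disjoint. The root h_{−δ} can lie in W only if T contains some g_δ.

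If T contains t roots g_δ with 1 ≤ t ≤ 5, they cover at least t + 1 weights, which also accounts for h_{−δ}. If t = 6 for some δ, then all i→j′ with i ≠ j are absent. This leaves three surplus mixed weights, which account for both h₁ and h₋₁. ∎

## 5. The upper bounds in Table 1

### 5.1. No large component

For a = 0 use Malcev's bound. Otherwise take C = A₂. The slots correspond to the 27 weights. Apply Lemma 4 to T, and put k = |K|. The Gram matrix of K is I + J, so k ≤ 5 and we may take K = {1→2, …, 1→(k+1)}.

Suppose e = m − 29 ≥ 1, and let j roots of K lie in components A₂. No mixed slot contains a component.

If r ∈ K had a neighbour r′ ∈ Z, six weights would take opposite nonzero values on r and r′. Their slots are unmixed and contain no component. This would give m ≤ 29 + |T| − μ − 6 < 29. So the j neighbours lie in U, in j distinct unmixed slots. Therefore

e ≤ |T| − μ − j ≤ k − j.

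Put (N₁,…,N₅) = (16, 10, 6, 3, 1). Exactly N_k − 1 weights are orthogonal to K. We claim that

1 + p(T) + |W| ≤ N_k.

This is clear if W = ∅. Otherwise W contains two orthogonal roots. For k = 1,…,5, the numbers of roots having inner product 1 with all of K are 20, 9, 4, 1, 0. So k ≤ 3. For k = 1, 2, 3, the two orthogonal roots and K generate A₃, D₄, D₅, so p(T) ≤ 5, 3, 1 respectively.

- If k = 1, the 20 roots form ten couples with inner product −1, so |W| ≤ 10.
- If k = 2, each weight orthogonal to K is orthogonal to only five of the nine roots. So |W| ≤ 5 or p(T) = 0.
- If k = 3, then |W| ≤ 4.

The claim follows. Hence a ≤ N_k + j ≤ N_{k−j} ≤ N_e, which is the required bound.

Finally, a ≤ 28 if T = ∅, whereas

**T ≠ ∅ implies a ≤ 17.**  (2)

Indeed, a ≤ 1 + |T| + p(T). If |T| = 1, then p(T) = 15. If |T| ≥ 2, then p(T) ≤ 9, and |T| ≤ 16, 10, 6 according as p(T) is 0, 1 or at least 2.

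### 5.2. A component of type D or E

Take C of type E if possible, and otherwise a largest component of type D. There are no pairs and no parallel components, so a ≤ |T|. If Z = ∅, (1) gives the result. For the next four types we have:

| C | maximum of f(T) when T has size 0, 1, 2, … |
|---|---|
| E₇ | 2, 1 |
| E₆ | 6, 4, 3 |
| D₆ | 8, 5, 3 |
| D₅ | 14, 10, 8, 7, 5 |

This settles σ = C. A second large component D has at least two roots in Z, which is impossible for E₇. For E₆ and D₆ it is an attached A₃ with R(D) = ∅, and f(D) is 2 and 3 respectively.

For C = D₅, (O) excludes a third large component and leaves three possibilities for D ∩ Z.

- Two disjoint arcs. Then D = A₃, f = 7 and T = ∅.
- A path of two arcs. Then D = A₃ and (|T|, f) is (0,6) or (1,5).
- A path of three arcs. Then f = 3. Either D = A₃ and |T| ≤ 1, or D is A₄ or D₄ and T = ∅.

Now let C = D₄, so |T| ≤ 6. If T has no orthogonal roots, then |T| ≤ 3 and f(T) = 24, 18, 15, 13 for |T| = 0, 1, 2, 3. Otherwise we may assume e₁ ± e₂ ∈ T, and these two roots leave 13 slots. Every further root of T is e₁ ± e₃, e₁ ± e₄ or ±e₃ ± e₄. Each loses its own slot, namely ∓e₃, ∓e₄ or (++∓∓). So |T| + f(T) ≤ 15. This settles σ = D₄.

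If D is a second large component, D ∩ Z has type 2A₁, A₂, A₃ or D₄. Up to symmetry the possibilities are as follows.

**(i)** D = {e₁+e₂, e₁−e₂, −e₁}. Here R(D) = {±e₃±e₄}, and f = 13, 9, 6 for |T| = 0, 1, 2. A third large component is equivalent to {e₃+e₄, e₃−e₄, −e₃}. It leaves f = 6 and R = ∅.

**(ii)** D = {e₁−e₂, e₂−e₃, e₃}. Here R(D) = {e₁+e₂, e₁±e₄}, and f ≤ 12, 10, 9, 8 for |T| = 0, 1, 2, 3. A neighbour of e₁+e₂ must be (−−−±), which is negative on one of e₁±e₄. So a ≤ 2.

**(iii)** D ∩ Z = {e₂−e₃, e₃±e₄}. Here f(D) = 7 and R(D) ⊂ {e₂+e₃, e₂±e₁}.

- If D = A₃, then m ≤ 11. Also a ≤ 2, since e₂+e₃ = θ_D can only be isolated.
- If D = A₄, its vertex in U is a spinor. Then R(D) is one of e₂±e₁, and that root loses a slot. So m ≤ 8 and a ≤ 1.
- If D = D₄, its vertex in U is −e₂, and R(D) = ∅.

**(iv)** D = D₄ lies in Z. Then f(D) = 3 and R(D) = {θ_D}, so m ≤ 5 and a = 0.

In (ii)–(iv), a third large component would be of type (i), which leaves no room for D. All rows involving D or E follow.

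In the rest of §5 all components are paths, and C is a longest one.

### 5.3. One large path

By (1), it suffices to show that a nonempty T loses at least |T| slots, and that |T| + p(T) does not exceed the stated bound on a.

Let C = A₃, and embed Z = D₅ in E₆. The 27 weights restrict to one spinor from each pair, the ten vectors ±eᵢ, and 0. Each mixed weight gives a lost slot. The set K is linearly independent, so it involves at least |K| coordinates. Each of these gives a lost unmixed slot eᵢ or −eᵢ. By Lemma 4, at least μ + |K| ≥ |T| slots are lost. Also p(T) ≤ 8 and |T| ≤ 10, with |T| ≤ 6 if p(T) > 0. So a ≤ 16.

Let C = A₄. Then T is a bipartite digraph, directed from sources to sinks. Each non-isolated vertex loses one unpaired slot. There are more arcs than such vertices only for K₂,₃, which also loses a pair. Moreover |T| + p(T) ≤ 6 + 4.

Let C = A₅. The parts of T in A₂ and A₁ have at most 2 and 1 roots. When nonempty, they lose at least 2 and 1 unpaired slots. Moreover |T| + p(T) ≤ 3 + 2.

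For longer paths |T| ≤ 1, and the claims are immediate.

### 5.4. Several large paths, with |C| ≥ 4

For C = A₇ or A₈ there is no second large component. For C = A₆ it must be a parallel A₃ with middle vertex ρ. Then f = 5, p = 1 and R = ∅.

The next tables list all positions of a second large component D. The sign ∥ means parallel. Vertices in U, when specified, follow a semicolon.

For **C = A₅**:

| D | position | f(D) | p(D) | R(D) is contained in |
|---|---|---|---|---|
| A₃ ∥ | 1→2 | 10 | 2 | ∅ |
| A₃ ∥ | ρ; ±ε₁ − ρ/2 | 11 | 0 | ±(2→3) |
| A₃ | 1→2→3 | ≤ 8 | 0 | ±ρ |
| A₃ | 1→2, ρ | 8 | 0 | 1→3, 3→2 |
| A₄ ∥ | 1→2→3 | 6 | 0 | ∅ |
| A₄ | 1→2→3, ρ | ≤ 5 | 0 | ∅ |

Always |T| ≤ 1, and in the second row a nonempty T loses four slots. This gives the bounds. The set R(D) in each row can accommodate only earlier rows, so there is no third large component.

For **C = A₄**:

| | D | position | f(D) | p(D) | R(D) is contained in |
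|---|---|---|---|---|---|
| 1 | A₃ ∥ | 1→2; ε₂₃, ε₂₄₅ | 16 | 4 | ±(4→5) |
| 2 | A₃ | 1→2, 3→4; ε₂₄ | 13 | 2 | 1→5, 3→5 |
| 3 | A₃ | 1→2→3 | ≤ 13 | 1 | ±(4→5), and one of 1→x, x→3 for each x = 4, 5 |
| 4 | A₃ | 1→2→3→4 | 8 | 0 | 1→4, 1→5, 5→4 |
| 5 | A₄ ∥ | 1→2→3 | 11 | 1 | ±(4→5) |
| 6 | A₄ | 1→2→3→4 | ≤ 8 | 0 | one of 1→5, 5→4 |
| 7 | A₄ | 1→2→3, 4→5 | ≤ 9 | 1 | ∅ |
| 8 | A₄ | 1→2→3→4→5 | 4 | 0 | 1→5 |

If T ≠ ∅, then (f,p) becomes (12,2) in row 1 and (7,1) in row 5. Now (1) gives the bounds for A₄+A₃ and 2A₄.

Consider a third large component. Row 1 can coexist only with row 1. Rows 2 and 5–8 could accommodate nothing except row 1. Row 4 could otherwise accommodate only 1→5→4 in row 3 or 5, and neither of those rows allows three compatible roots with sum 1→4. Two cases remain.

- Both components are in row 1. Then f = 10, p = 2 and R = ∅.
- Both are in row 3, with paths equivalent to 1→2→3 and 1→4→5. Then f ≤ 8, p = 0 and R = ∅.

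This gives the row A₄+2A₃ and excludes further large components.

### 5.5. All large components are A₃

If an end of an attached D meets the middle of C, interchange C and D. The remaining positions are these.

| | D | f(D) | p(D) | R(D) |
|---|---|---|---|---|
| 1 ∥ | e₁+e₂; (−−+++), (−−−−−) | 22 | 8 | ±(e₁−e₂), eᵢ−eⱼ (i, j ≥ 3) |
| 2 | e₁±e₂; −e₁ | 23 | 0 | ±eᵢ±eⱼ (i, j ≥ 3) |
| 3 | e₁+e₂, e₃+e₄; (−−−−+) | 19 | 4 | ±(e₁−e₂), ±(e₃−e₄), eᵢ+e₅ (i ≤ 4) |
| 4 | e₁−e₂, e₂−e₃; (−−+++) | 17 | 4 | e₁+eⱼ, eⱼ−e₃ (j = 4, 5), −e₂−e₃, e₄+e₅, ±(e₄−e₅) |
| 5 | e₁−e₂, e₂−e₃, e₃−e₄ | 12 | 2 | e₁−e₄, e₁+e₂, −e₃−e₄, e₁±e₅, −e₄±e₅ |
| 6 | e₁−e₂, e₂±e₃ | 13 | 0 | e₁+e₂, e₁±e₄, e₁±e₅, ±e₄±e₅ |

Abelian subsets of R(D) have at most 3, 4, 4, 7, 5, 7 roots respectively.

**Exactly two large components.** If T = ∅, the bounds follow from (1). Suppose T ≠ ∅.

- In row 1, T loses at least |T| unpaired slots and leaves p ≤ 4.
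- In row 2, T loses at least six slots. In row 3 it loses at least one.
- In row 4, if |T| ≥ 6 then both −e₄ and −e₅ are lost. If p > 0, then T is orthogonal to one of (+++±±), which forces |T| ≤ 3.

So m ≤ 23 and a ≤ 8 in all six rows.

**At least three large components.** They cannot be mutually orthogonal in rank 8. Choose C and D with the smallest possible row number, which is at most 4. Let B be a third large component.

*Row 1.* Put ρ = e₁−e₂. The possibilities are as follows, where f, p and R refer to D ∪ B.

| B ∩ Z | f | p | R is contained in |
|---|---|---|---|
| e₃−e₄ | 16 | 4 | ∅ |
| ρ | 19 | 0 | eᵢ−eⱼ (i, j ≥ 3) |
| e₃−e₄, e₄−e₅ | ≤ 12 | 2 | ±ρ |
| ρ, e₃−e₄ | 14 | 0 | e₃−e₅, e₅−e₄ |

In the second line, a nonempty T has at most two roots and loses at least six slots. The bounds for 3A₃ follow.

Only the second and third lines can coexist. The ends of the component through ρ are then (−++++) and (−+−−−). This gives f ≤ 7, p = 0 and R = ∅, as required for 4A₃.

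In the remaining rows B is not parallel to C, so |B ∩ Z| ≥ 2.

*Row 2.* Here R(D) has type A₃. By (O), there is no fourth large component and |T| ≤ 1. Also f ≤ 12 and p = 0.

*Row 3.* The roots eᵢ+e₅ have mutual inner product 1. So we may assume that B contains e₁−e₂ and one of e₃−e₄, e₂+e₅, e₃+e₅. The first root leaves f = 16 and p = 0, and the second loses at least three more slots. Since |T| ≤ 3, we get m ≤ 17 and a ≤ 3.

A fourth large component B′ may be assumed to contain e₃−e₄. Then e₃+e₅ ∉ B. Otherwise the vertex of B in U would be a spinor with negative third coordinate, and hence negative on one of e₃±e₄. So B ∩ Z = {e₁−e₂, e₂+e₅}, and symmetrically B′ ∩ Z = {e₃−e₄, e₄+e₅}. Again f ≤ 7, p = 0 and R = ∅.

*Row 4.* By minimality, the middle of each large component is orthogonal to all other large components. So the middle of B is ±(e₄−e₅), and there is no fourth large component. Taking the plus sign, B contains e₁+e₅ or e₅−e₃. Then f ≤ 12 and p ≤ 1, and (O) gives |T| ≤ 3. Hence m ≤ 16 and a ≤ 4.

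This proves all upper bounds in Table 1.

## 6. The twelve excluded graphs

An exceptional set has at least six roots. We show that none has one of the twelve listed types.

Two parallel paths A_k and A_l have the Gram matrix of two internally disjoint directed paths with the same endpoints. They therefore generate A_{k+l−1}. This excludes A₆+A₃. Two non-parallel copies of A₃ are orthogonal, or form A₆, D₆ or D̃₅ after one of them is negated. This excludes 2A₃.

For C = Dₙ, say that u ∈ U has *vector type* if it meets the end of the long arm, and *spin type* otherwise. For D₄, any leaf may be designated as that end. For n = 4, 5, 6 the roots of vector type are ±eᵢ, the ε_S with |S| = 2, and (±ρ±ρ′)/2 respectively. Together with C and Z they generate D₈. It therefore suffices to show that all roots of X ∩ U have vector type.

For D₄+A₂, D₄+A₃, D₄+A₄ and 2D₄, the set X ∩ U has at most one root. For D₄+2A₃, D₅+D₄ and D₆+A₃, §5.2 shows that it is equivalent to {−e₁, −e₃}, {ε₃₄} and {−(ρ+ρ′)/2} respectively.

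For D₅+4A₂, the digraph T is K₂,₂. A weight ε_S that is negative on exactly one of its arcs has |S| = 2.

For D₄+5A₂ and D₄+6A₂ we have |T| ≥ 5. We may assume that T contains e₁±e₂ and e₁+e₃.

- If T ⊂ {e₁±eⱼ}, then T contains both of e₁±eⱼ for at least two values of j. So no spinor is negative on exactly one root of T, and we are done.
- Otherwise we may assume that T contains e₃+e₄ and one of e₃−e₄, e₁+e₄. The neighbour of e₁+e₃ is nonnegative on e₁±e₂ and e₃+e₄, which forces it to be e₄−e₃. So e₃−e₄ ∉ T. Then e₁+e₄ ∈ T is the highest root of that component and is isolated, contradicting b = 0.

## 7. Constructions

### 7.1. Tools

**Trees.** By changing signs of roots in an Eₙ or Ẽₙ diagram, we can make any chosen edges positive and keep the others negative. So every spanning subforest is F(X) for an exceptional admissible X. For 6 ≤ n ≤ 9 this gives

Aₙ₋₁+A₁, Aₙ₋₂+A₂, Aₙ₋₂+2A₁, Aₙ₋₃+A₂+A₁, Aₙ₋₄+2A₂, Aₙ₋₄+A₄.  (3)

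It also gives

2A₂+2A₁, 3A₂+A₁, 4A₂, A₅+A₃.  (4)

**Completion.** Given an admissible set C ∪ Y, add θ and all roots of U compatible with Y. The result is admissible and has 1 + f(Y) new small components, of which p(Y) are edges.

**Trimming.** Suppose every component other than C intersects U ∪ {θ}. We may delete small components, or cut an A₂ down to a vertex in U. This preserves admissibility and connectedness under non-orthogonality.

A *witness* is a root of U, lying in a small component, that generates a lattice containing E₆ together with the large components. Start from a set with parameters (a₀, m₀) and keep a witness while trimming. This realizes every a ≤ a₀ and a + b ≤ m₀ with b ≥ 1. If the witness lies in an edge, it also realizes those with b = 0 and a ≥ 1.

**Tests for E₆.** In each of the following situations the roots contain an E₆ diagram, up to signs.

- C = Dₙ with n ≥ 5, together with a root of spin type.
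- C = D₄, together with roots u, u′ meeting different leaves. If they are not orthogonal, first replace u by 2ω − u, where ω is its projection to the span of C. This does not change the lattice.
- C is a path, together with a root meeting a vertex at distance at least 2 from both ends.
- C is a large path, together with orthogonal roots u, v meeting the same end and a root r ∈ Z with (r,u) = −1 and (r,v) = 0.

Two distinct roots meeting the same vertex of a large C have inner product 1 if their difference lies in Z, and 0 otherwise. So the following triples satisfy the last test.

| C | u | v | r |
|---|---|---|---|
| A₃ | (−−+++) | (+−−−−) | e₁+e₂ |
| A₄ | ε₂₃ | ε₄₅ | 1→2 |
| A₅ | ε₂+ρ/2 | ε₃−ρ/2 | 1→2 |
| A₆ | weight −ρ/2 | weight 0 | ρ |

### 7.2. No large component

Take C = A₂ and complete Y = {1→2, …, 1→(k+1)} for 0 ≤ k ≤ 5. This gives m = 29 + k and a = N_k, where N₀ = 28. Cutting edges gives every smaller a with the same m. Malcev's set of 36 roots gives a = 0 and m = 35, 36. All these sets contain an abelian set of 29 roots, so they generate E₈.

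For m < 29, trim the set with k = 0. It consists of θ and all 28 edges {β, θ−β}. A sublattice E₆ containing θ has a basis consisting of θ and five roots having inner product 1 with θ. To obtain one, take a simple system with θ as a leaf and sum along the paths starting at θ.

Keep these five roots, and keep θ if a = 0. This realizes a ≥ 1 with m ≥ 5, and a = 0 with m ≥ 6. The remaining graphs with at least six vertices are in (3) and (4).

### 7.3. One large path

Complete Y = ∅. For A₃, …, A₆, the roots u, v, u + r lie in three different edges, and keeping them realizes all cases with m ≥ 3.

The cases with m ≤ 2 are in (3), except A₆+2A₂. For that graph, take the pair of weight 0 and the edge formed by ρ and an unpaired root of weight −ρ/2. The latter root meets a vertex adjacent to an end of C, so an E₈ diagram appears.

For A₇ with Z = ∅, and for A₈, an isolated root meeting the third vertex is a witness. The graph A₇+A₂ is in (3).

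### 7.4. The case σ = D₄

Complete each of the following:

- Y = ∅;
- the edges {e₁+eⱼ, −eⱼ} with 2 ≤ j ≤ a+1, for a = 1, 2, 3;
- all six edges {e₁±eⱼ, ∓eⱼ}.

The resulting values of (a₀, m₀) are (0,25), (1,20), (2,18), (3,17), (6,16). Keeping (++++) and some root ±eᵢ realizes all cases with b ≥ 1 and m ≥ 2.

For b = 0 and a = 2, 3, 4, take the first a of the edges

{e₁+e₂, (−−++)}, {e₁−e₂, e₂}, {e₁+e₃, −e₃}, {e₁+e₄, −e₄}.

### 7.5. The remaining rows

Write P(I; x) for the parallel path with interior I ⊂ Z and ends x and θ − x − Σ_{z∈I} z. Complete each Y below. A star marks a witness lying in an edge. A dash means that the large components are already exceptional. The letters u, v, r refer to §7.1, and C is the first component named.

| σ | Y | (a₀, m₀) | witness |
|---|---|---|---|
| D₅, …, D₈ | ∅ | (0,15), (0,9), (0,5), (0,2) | spin type |
| E₆, E₇, E₈ | ∅ | (0,7), (0,3), (0,1) | – |
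| D₅ | {1→j, εⱼ}, 2 ≤ j ≤ a₀+1 | (1,12), (2,11), (3,11) | ε₂\* |
| D₅ | {i→j, ε_{3−i}+εⱼ}, i = 1, 2, j = 3, 4 | (4,10) | ε₁ |
| D₆ | {ρ, −ρ/2}, optionally {ρ′, −ρ′/2} | (1,7), (2,6) | −ρ/2\* |
| E₆ | {1→j, εⱼ}, j = 2, 3 | (2,6) | – |
| E₇ | {ρ, −ρ/2} | (1,3) | – |
| D₄+A₃ | §5.2(i) | (0,14) | (++++) |
| D₄+A₃ | §5.2(ii), {e₁+e₂, (−−−+)}, {e₁+e₄, −e₄} | (2,12) | (−−−+)\* |
| D₄+2A₃ | both components in §5.2(i) | (0,7) | (++++) |
| D₄+A₄ | {e₂−e₃, e₃±e₄, (+−−−)}, {e₁+e₂, −e₁} | (1,8) | −e₁\* |
| 2D₄ | {e₂−e₃, e₃±e₄, −e₂} | (0,8) | (++++) |
| D₅+A₃ | {1→3, 2→4, ε₃₄} | (0,8) | ε₁ |
| D₅+A₃ | {1→2→3, ε₃}, {1→4, ε₄} | (1,7) | – |
| D₅+A₄ | {1→2→3→4, ε₄} | (0,4) | – |
| D₅+D₄ | {1→2→3→4, ε₃₄} | (0,4) | ε₁ |
| D₆+A₃ | {ρ, ρ′, −(ρ+ρ′)/2} | (0,4) | ρ/2 |
| E₆+A₃ | {1→2→3, ε₃} | (0,3) | – |
| A_k+A₃, k = 3, …, 6 | P(r; u) | (8,23), (4,17), (2,11), (1,6) | v\* |
| 2A₃ | {e₁±e₂, −e₁} | (0,24) | (+++++) |
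| 3A₃ | P(r; u), P(e₃−e₄; (+−−++)) | (4,17) | v\* |
| 3A₃ | P(r; u), P(e₁−e₂; (−+−−−)) | (0,20) | – |
| 4A₃ | the preceding Y, {e₃−e₄, e₄−e₅, e₅} | (0,8) | – |
| A₄+2A₃ | P(r; u), P(4→5; ε₃₅) | (2,11) | v\* |
| A₄+2A₃ | {1→2→3, ε₃}, {1→4→5, ε₅} | (0,9) | – |
| 2A₄ | P(1→2→3; u), optionally {4→5, ε₅} | (1,12), (2,9) | v\* |
| A₅+A₃ | P(ρ; ε₁−ρ/2) | (0,12) | ρ/2 |
| A₅+A₄ | P(1→2→3; ε₃+ρ/2) | (0,7) | ρ/2 |

The last column follows from the tests in §7.1, with these additions.

- For 2A₃ with m₀ = 24, the set C ∪ {−e₁, e₁−e₂, (+++++)} is an E₆ diagram up to signs.
- For 3A₃ with m₀ = 20, and for 4A₃, the end (−+−−−) plays the role of v.
- For A₄+2A₃ with m₀ = 9, the set C ∪ {ε₃, 2→3} is an E₆ diagram up to signs.
- For C = A₅, the root ρ/2 meets the middle of C.

Trimming now gives every remaining graph in case 2 except A₄+A₃, 2A₄, A₅+A₄ and A₅+A₃. These four are in (3) and (4). With Lemma 3, this proves Theorem 1. ∎

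## 8. Proof of Theorem 2

If S⁻(H) is connected, an exceptional H has at most nine slim vertices. Otherwise it has |σ| + a + m, and Table 1 shows that this is at most 46 unless σ = ∅ and a ≥ 18.

In that case (2) gives T = ∅. So X lies in the set consisting of θ and the 56 roots having inner product 1 with θ, and |X| ≤ 57.

If equality holds, any two components of X contain roots with inner product 1. They therefore have different fat neighbours, which determines H. This is the example of [1].

Finally, A₃+16A₂+11A₁ occurs and has 46 vertices. It cannot lie in such a 57-element set, whose graph is 28A₂+A₁. ∎

## References

1. H. J. Jang, J. Koolen, A. Munemasa, T. Taniguchi, *On fat Hoffman graphs with smallest eigenvalue at least −3*, arXiv:1110.6821.
2. R. Woo, A. Neumaier, *On graphs whose smallest eigenvalue is at least −1−√2*, Linear Algebra Appl. 226–228 (1995), 577–591.
3. J. H. Koolen, Y.-R. Li, Q. Yang, *On fat Hoffman graphs with smallest eigenvalue at least −3, Part II*, Linear Algebra Appl. (2018). Cited from memory; no result from it is used.
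4. G. Greaves, J. Koolen, A. Munemasa, Y. Sano, T. Taniguchi, *Edge-signed graphs with smallest eigenvalue greater than −2*, arXiv:1309.5178.
5. A. I. Malcev, *Commutative subalgebras of semi-simple Lie algebras*, Izv. Akad. Nauk SSSR Ser. Mat. 9 (1945), 291–300.
6. R. Lawther, *Maximal abelian sets of roots*, Mem. Amer. Math. Soc. 250 (2017), no. 1192.
7. D. Cvetković, P. Rowlinson, S. K. Simić, *Spectral Generalizations of Line Graphs*, Cambridge University Press, 2004.
8. J. H. Koolen, J. Y. Yang, Q. Yang, *On graphs with smallest eigenvalue at least −3 and their lattices*, arXiv:1804.00369.
9. M.-Y. Cao, J. H. Koolen, J.-Y. Liu, Q. Yang, *Signed graphs with fixed smallest eigenvalue at least −3 and their lattices*, arXiv:2607.02951.
10. E. B. Dynkin, *Semisimple subalgebras of semisimple Lie algebras*, Mat. Sbornik 30 (1952), 349–462.
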